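\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\dcat}[1]{\mathsf{D}(#1)}
\newcommand{\db}[1]{\mathsf{D}^{\mathsf b}(\operatorname{coh}#1)}
\newcommand{\perf}[1]{\mathsf{Perf}\,#1}
\newcommand{\mco}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator*{\colim}{colim}

\newcounter{intro}
\newtheorem{introthm}[intro]{Theorem}
\newtheorem{introcor}[intro]{Corollary}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
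\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{chunk}[subsection]{}
\numberwithin{equation}{subsection}

\title[Frobenius generation at the generic point]{Generation by Frobenius
pushforwards\\ is decided at the generic point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an integral separated noetherian scheme of prime characteristic
whose Frobenius map is finite. We prove that if a complex generates the
bounded derived category of $X$ generically, in a sense that can be tested
with one skyscraper sheaf, then its high Frobenius pushforwards generate the
whole category. As a consequence, every variety over such a field,
quasi-projective or not, has a strong generator that is written down from a
transcendence basis of its function field. Another consequence is that
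$F^e_*\mco_X$ is a generator for $e\gg0$ whenever $X$ is generically finite
over an affine variety, for instance when $X$ is a resolution of an affine
variety. For smooth varieties there is an analogue in every characteristic,
with jets in place of Frobenius. It shows that the tensor powers of the
cotangent bundle generate the derived category of any smooth complex
projective variety of general type.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the problem of writing down generators for
$\db X$, the bounded derived category of coherent sheaves on a noetherian
scheme $X$. A complex $G$ is a generator if every complex can be finitely
built from it using shifts, summands and cones. It is a strong generator if a
bounded number of cones suffices. By the work of Bondal and Van den
Bergh~\cite{BV}, Rouquier~\cite{Rouquier}, Neeman~\cite{Neeman21} and
Aoki~\cite{Aoki}, among others, strong generators exist on all separated
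quasi-excellent schemes of finite dimension. These are existence theorems.

Two general results exhibit generators. Orlov~\cite[Theorem~4]{Orlov} proved
that on a quasi-projective scheme of dimension $n$, any $n+1$ consecutive
powers of a very ample line bundle generate the category $\perf X$ of perfect
complexes. Ballard, Iyengar, Lank, Mukhopadhyay and
Pollitz~\cite[Corollary~3.9]{BILMP} proved that if $X$ has prime characteristic
$p$ and its Frobenius map $F$ is finite, then for any generator $E$ of
$\perf X$ the complex $F^e_*E$ generates $\db X$ for $e\gg0$. Together these
solve the problem for quasi-projective schemes in characteristic $p$. In
general the second theorem needs $E$ as an input, and $E$ is obtained by a
gluing argument over an affine cover. The authors of \cite{BILMP} also ask
when $F^e_*\mco_X$ is itself a generator for some $e\ge1$, and call such
schemes \emph{$F$-thick}. They show that affine schemes are $F$-thick and that
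smooth projective curves of positive genus are not. Their other examples, such
as projective spaces, flag varieties and toric varieties, rest on arguments
special to each class.

We show that a much weaker input suffices. Let $X$ be integral. Call a complex
$G$ in $\db X$ \emph{big} if every nonzero coherent ideal of $\mco_X$ receives
a morphism, nonzero at the generic point, from some complex finitely built
from $G$. Every generator of $\perf X$ or of $\db X$ is big. The pullback of a
generator of the perfect complexes along a birational morphism is still big,
although it is rarely a generator. Thus big complexes are to generators as big
line bundles are to ample ones. The main result says that Frobenius erases the
difference.

\begin{introthm}
\label{ith:main}
Let $X$ be an integral, separated, noetherian, $F$-finite scheme. If $G$ in
$\db X$ is big, then $F^e_*G$ is a strong generator for $\db X$ for all
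$e\gg0$.
\end{introthm}

In particular, some Frobenius pushforward of a complex is a generator if and
only if some Frobenius pushforward of it is big. Theorem~\ref{th:main} is a
version with supports, in which $X$ need not be integral. There is no
hypothesis of projectivity, of Frobenius splitting, or on the singularities.

The first application gives generators on every variety, by which we mean an
integral separated scheme of finite type over a field.

\begin{introcor}
\label{ico:explicit}
Let $X$ be a variety over an $F$-finite field, $t_1,\dots,t_n$ a transcendence
basis of its function field, and $I\subseteq\mco_X$ a nonzero coherent ideal
with $t_iI\subseteq\mco_X$ for each $i$. For $e\gg0$ the sheaf
\[
F^e_*(\mco_X\oplus I\oplus I^2\oplus\cdots\oplus I^n)
\]
is a strong generator for $\db X$.
\end{introcor}

Likewise, the very ample line bundle in \cite[Corollary~3.10]{BILMP} can be
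replaced, at the cost of increasing $e$, by any line bundle whose sections
define a generically finite rational map; see Theorem~\ref{th:explicit}. Behind
this is the fact that bigness can be tested with a single point.

\begin{introcor}
\label{ico:point}
Let $X$ be a variety over an uncountable algebraically closed field of prime
characteristic, fix $G$ in $\db X$, and let $x$ be a very general closed point.
Then $F^e_*G$ generates $\db X$ for some $e$ if and only if $F^e_*G$ finitely
builds the skyscraper sheaf $k(x)$ for some $e$.
\end{introcor}

This is Corollary~\ref{co:point}. As to $F$-thickness, for a family over an
affine base the special fibres turn out to be irrelevant.

\begin{introthm}
\label{ith:families}
Let $f\colon X\to Y$ be a dominant morphism of integral separated noetherian
schemes, with $X$ being $F$-finite.
\begin{enumerate}[\quad\rm(1)]
\item If $f$ is generically finite and $E$ generates $\perf Y$, then
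$F^e_*f^*E$ is a strong generator for $\db X$ for $e\gg0$.
\item If $Y$ is affine, then $X$ is $F$-thick if and only if the generic fibre
of $f$ is $F$-thick.
\end{enumerate}
\end{introthm}

See Section~\ref{se:thick}. So every modification or alteration of an affine
variety over an $F$-finite field is $F$-thick, whatever its exceptional locus.
This covers all resolutions of singularities of affine varieties, and in
particular the crepant and symplectic ones.

On a smooth variety, infinitesimal neighbourhoods of the diagonal can do the
work of Frobenius. This gives a statement that holds in characteristic zero as
well, and also explicit bounds.

\begin{introthm}
\label{ith:smooth}
Let $X$ be a smooth variety over a perfect field $k$. If $G$ is big, then
$\bigoplus_{i=0}^m G\otimes\Sym^i\Omega_X$ is a strong generator for $\db X$
for $m\gg0$.

Suppose $G=f^*E$, where $f\colon X\to Y$ is a generically unramified morphism
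of varieties and $E$ generates $\perf Y$. Then one can take for $m$ the largest
order of vanishing of the Jacobian ideal of $f$ at a closed point. If $k$ has
characteristic $p>0$, then $F^e_*G$ is a strong generator as soon as $p^e>m$.
\end{introthm}

The bound on $e$ is sharp; see Example~\ref{ex:sharp}. It follows from
Theorem~\ref{ith:smooth} that a smooth complex projective variety of general
type has a canonical generator, namely $\bigoplus_{i\le N}\Omega_X^{\otimes i}$
for $N\gg0$. It also follows that for a singular affine variety in
characteristic zero, the symmetric differentials of a resolution can play the
role that $F^e_*\mco$ plays in \cite{BILMP}. These results are in
Section~\ref{se:smooth}.

The proof of Theorem~\ref{ith:main} has two steps. In Section~\ref{se:big} we
show that the failure of a big complex to generate is controlled by a single
nonzero ideal $J$, the same for all complexes. This uses Aoki's theorem. In
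Section~\ref{se:frobenius} we show that once $J$ lies in no Frobenius power
$\fm_y^{[p^e]}$ of a maximal ideal, this failure disappears after applying
$F^e_*$. The argument does not use the main theorem of \cite{BILMP}, and it
recovers the qualitative form of that theorem for separated schemes. It does
not recover the bound on $e$ by the codepth, and for singular schemes it gives
no explicit bound at all.

Several ideas below have older sources. Turning a uniform annihilator into a
unit by a high power of Frobenius is the basic device of the theory of strong
$F$-regularity~\cite{HH}. The Koszul complexes in Sections~\ref{se:explicit}
and~\ref{se:smooth} are modelled on Beilinson's resolution of the
diagonal~\cite{Beilinson}. The Jacobian ideal is a classical annihilator of
cohomology; see \cite{IT}. Ito and Olander~\cite{IO} showed that the powers of a
line bundle on a proper scheme generate $\perf X$ exactly when, on
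\emph{every} subvariety, the bundle or its inverse is big. By the results here,
after Frobenius it is enough that this holds on $X$ itself. The generation
properties of the toric Frobenius maps are studied by Dosaev~\cite{Dosaev}.

\section{Big complexes}
\label{se:big}

In this section we define big complexes and prove the uniformity statement on
which everything else rests. The characteristic plays no role yet.

\begin{chunk}
\label{ch:conventions}
All schemes are noetherian and separated. We write $\dcat X$ for the derived
category of quasi-coherent sheaves on $X$ and $\shift$ for its suspension.
Tensor products, pullbacks, pushforwards and $\sHom$ of complexes are derived.
Complexes on a closed subscheme are also regarded as complexes on $X$. For $N$
and $M$ in $\db X$ the complex $\sHom(N,M)$ is in $\dcat X$, and its formation
commutes with flat base change, in particular with taking stalks.

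For $G$ in $\db X$ we write $\thick(G)$ for the thick subcategory it generates,
and say that $G$ \emph{finitely builds} its objects. It is the union of the
subcategories $\thick^r(G)$. Here $\thick^1(G)$ consists of the summands of
finite sums of shifts of $G$, and $\thick^r(G)$ consists of the summands of
extensions of an object of $\thick^{r-1}(G)$ by an object of $\thick^1(G)$.
Thus $G$ is a generator if $\thick(G)=\db X$, and a strong generator if
$\thick^r(G)=\db X$ for some $r$.

Aoki~\cite{Aoki} proved that $\db X$ has a strong generator when $X$ is
quasi-excellent of finite dimension; every generator is then strong. This
applies to schemes of finite type over a field. It also applies to $F$-finite
schemes, which are excellent and of finite dimension by Kunz~\cite{Kunz}.

A morphism in $\db X$ is \emph{$G$-null} if it factors through an object of
$\thick(G)$. Equivalently, it vanishes in the Verdier quotient
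$\db X/\thick(G)$; see \cite[Lemma~2.1.26]{Neeman01}.
\end{chunk}

\begin{chunk}
A \emph{denominator} at a point $x$ of $X$ is a morphism
$\kappa\colon K\to\mco_X$, with $K$ perfect, whose stalk $\kappa_x$ is an
isomorphism. A tensor product of denominators at $x$ is a denominator at $x$.
We write $J(\kappa)\subseteq\mco_X$ for the image of the cohomology sheaf
$\mathcal H^0(K)$. It is a coherent ideal, and $J(\kappa)_x=\mco_x$.
\end{chunk}

The next lemma is a form of the localization theorem of Thomason and
Trobaugh~\cite{TT}.

\begin{lemma}
\label{le:denominators}
Fix $M$ in $\dcat X$ and $x\in X$.
\begin{enumerate}[\quad\rm(1)]
\item Each element of $\hh^j(M_x)$ is in the image of $\hh^j(\varphi_x)$ for
some morphism $\varphi\colon P\to M$ with $P$ perfect.
\item If $\varphi\colon\mco_X\to M$ satisfies $\varphi_x=0$, then
$\varphi\kappa=0$ for some denominator $\kappa$ at $x$.
\end{enumerate}
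\end{lemma}

\begin{proof}
Let $\iota\colon U\to X$ be an affine open neighbourhood of $x$, with
complement $W$. There is a triangle $M'\to M\to\iota_*\iota^*M\to\shift M'$
with $M'$ supported on $W$. The complexes supported on $W$ form the localizing
subcategory generated by the perfect ones~\cite[Theorem~6.8]{Rouquier}. Since
$\mco_X$ is compact, any morphism from $\mco_X$ to such a complex factors
through a perfect complex $Q$ supported on $W$; see
\cite[Lemma~2.3]{Neeman92}. That morphism is then killed by the fibre
$\kappa\colon K\to\mco_X$ of $\mco_X\to Q$, which is a denominator at $x$.

For (1) we may assume $j=0$. For $U$ small enough the given element comes from
a morphism $\sigma\colon\mco_X\to\iota_*\iota^*M$. Choose $\kappa$ killing its
composite with the map to $\shift M'$. Then $\sigma\kappa$ lifts to the desired
morphism $K\to M$.

For (2), choose $U$ such that $\iota^*\varphi=0$. Then $\varphi$ factors
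through $M'$.
\end{proof}

\begin{chunk}
\label{ch:ideals}
Let $Z$ be an integral scheme with generic point $x$, and fix $N$ in $\db Z$.
Each class in $\hh^j(N_x)$ is the image of $1$ under a morphism
$\shift^{-j}I\to N$, for some nonzero coherent ideal $I\subseteq\mco_Z$.
Indeed, represent $N$ by a complex of coherent sheaves. The class lifts to a
section of the sheaf of cycles over a dense open set, and such a section
extends to a map from a nonzero ideal; see \cite[Tag~01YB]{Stacks}. Applying
this to a basis of $\hh^*(N_x)$ gives a morphism
\[
\bigoplus_{i=1}^r\shift^{-j_i}I_i\longrightarrow N
\]
that is an isomorphism at $x$, where the $I_i$ are nonzero coherent ideals.
\end{chunk}

\begin{definition}
\label{de:big}
Let $Z$ be an integral closed subscheme of $X$, with generic point $x$. A
complex $G$ in $\db X$ is \emph{big along $Z$} if for each nonzero coherent
ideal $I\subseteq\mco_Z$ there is a morphism $P\to I$, with $P$ in
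$\thick(G)$, whose stalk $P_x\to k(x)$ is a split epimorphism in
$\dcat{\mco_x}$. It is \emph{big} if it is big along each irreducible
component of $X$, taken with its reduced structure.
\end{definition}

When $X$ is reduced and $Z$ is a component, $\mco_x$ is a field, so the
condition on the stalk says only that it is nonzero. Thus for integral schemes
this is the definition in the Introduction. Evidently a generator of $\db X$
is big, and so is any complex that finitely builds a big one.

\begin{example}
\label{ex:perf}
Suppose $X$ is reduced, $E$ generates $\perf X$, and $H$ in $\db X$ has
support $X$. Then $E\otimes H$ is big. Indeed, let $x$ and $I$ be as above,
with $Z$ a component. Then $\sHom(H,I)_x\ne0$, so Lemma~\ref{le:denominators}(1)
gives a morphism from a perfect complex $P$ to $\sHom(H,I)$ that is nonzero at
$x$. Its adjoint $P\otimes H\to I$ is nonzero at $x$, and $P\otimes H$ is in
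$\thick(E\otimes H)$.
\end{example}

\begin{lemma}
\label{le:one-complex}
Suppose $G$ is big along $Z$, with generic point $x$, and fix $N$ in $\db Z$.
\begin{enumerate}[\quad\rm(1)]
\item There is a morphism $P\to N$, with $P$ in $\thick(G)$, that is a split
epimorphism at $x$.
\item There is a denominator $\kappa$ at $x$ such that
$\kappa\otimes N\colon K\otimes N\to N$ is $G$-null.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the definition and \ref{ch:ideals}. Complete the morphism
in (1) to a triangle $P\to N\xrightarrow{\varphi}C\to\shift P$; then
$\varphi_x=0$. View $\varphi$ as a morphism $\mco_X\to\sHom(N,C)$.
Lemma~\ref{le:denominators}(2) gives a denominator $\kappa$ at $x$ with
$\varphi\circ(\kappa\otimes N)=0$. So $\kappa\otimes N$ factors through $P$.
\end{proof}

The point of the result below is that the denominator can be chosen
independently of the complex. In Section~\ref{se:frobenius} the complexes to
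which it is applied depend on the denominator, so this is essential.

\begin{theorem}
\label{th:uniform}
Suppose $G$ is big along $Z$, with generic point $x$, and that $\db Z$ has a
strong generator. Then there is a denominator $\kappa$ at $x$ such that
$\kappa\otimes N$ is $G$-null for every $N$ in $\db Z$.
\end{theorem}

\begin{proof}
Let $E$ be a strong generator for $\db Z$. It suffices to prove the following
claim for each $r\ge1$, and then take $P=\mco_X$ and $r\gg0$.

\smallskip
\emph{For each $P$ in $\perf X$ there is a denominator $\kappa$ at $x$ such
that $\kappa\otimes P\otimes N$ is $G$-null for every $N$ in $\thick^r(E)$.}
\smallskip

For fixed $\kappa$ and $P$, the class of complexes $N$ with this property is
closed under shifts, finite sums and summands. The complex $P\otimes E$ comes
from $\db Z$, by the projection formula. So the case $r=1$ is
Lemma~\ref{le:one-complex}(2).

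Let $r\ge2$. By induction, choose a denominator $\kappa'\colon K'\to\mco_X$
that works for $r-1$ and $P$. Then choose $\kappa''\colon K''\to\mco_X$ that
works for $r-1$ and $K'\otimes P$. We show that $\kappa''\otimes\kappa'$ works
for $r$ and $P$. It is enough to treat a complex $N$ in a triangle
$N'\to N\to N''\to\shift N'$ with $N'$ and $N''$ in $\thick^{r-1}(E)$. The
morphism in question is the composite
\[
K''\otimes K'\otimes P\otimes N\xrightarrow{\ a\ }K'\otimes P\otimes N
\xrightarrow{\ b\ }P\otimes N
\]
of the maps induced by $\kappa''$ and $\kappa'$. Work in $\db X/\thick(G)$. By
naturality and the choice of $\kappa''$, the composite of $a$ with the map to
$K'\otimes P\otimes N''$ is zero. Hence $a$ factors through the map
$c\colon K'\otimes P\otimes N'\to K'\otimes P\otimes N$. By naturality and the
choice of $\kappa'$ one has $bc=0$. Therefore $ba=0$.
\end{proof}

\section{Frobenius pushforwards}
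\label{se:frobenius}

In this section we prove the main theorem. Schemes have prime characteristic
$p$, and $F$ denotes the absolute Frobenius map. A scheme is \emph{$F$-finite}
if $F$ is finite. For an ideal $\mathfrak a$ we write $\mathfrak a^{[p^e]}$ for
the ideal generated by the $p^e$th powers of its elements, and $\fm_y$ is the
maximal ideal of the local ring at $y$.

\begin{lemma}
\label{le:order}
Let $Z$ be an integral $F$-finite scheme and $J\subseteq\mco_Z$ a nonzero
coherent ideal. For $e\gg0$ one has $J_y\not\subseteq\fm_y^{[p^e]}$ for all
$y\in Z$.
\end{lemma}

\begin{proof}
Let $B_e$ be the set of points $y$ with $J_y\subseteq\fm_y^{[p^e]}$. The fibres
at $y$ of the coherent sheaves $F^e_*\mco_Z$ and $F^e_*(\mco_Z/J)$ are
\[
F^e_*\bigl(\mco_y/\fm_y^{[p^e]}\bigr)\quad\text{and}\quad
F^e_*\bigl(\mco_y/(J_y+\fm_y^{[p^e]})\bigr)\,.
\]
So $B_e$ is the locus where these fibres have the same dimension, and hence it
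is constructible. The sets $B_e$ decrease. Their intersection is empty by
Krull's intersection theorem, because each $J_y$ is nonzero. As $Z$ is compact
in the constructible topology, $B_e$ is empty for $e\gg0$.
\end{proof}

The result below contains Theorem~\ref{ith:main}.

\begin{theorem}
\label{th:main}
Let $X$ be an $F$-finite scheme and fix $G$ in $\db X$. If $G$ is big along an
integral closed subscheme $Z$, then for all $e\gg0$ the complex $F^e_*G$
finitely builds every complex in $\db X$ that is supported on $Z$.

Hence, if $G$ is big, then $F^e_*G$ is a strong generator for $\db X$ for all
$e\gg0$.
\end{theorem}

\begin{proof}
By \ref{ch:conventions} the category $\db Z$ has a strong generator. Let
$\kappa\colon K\to\mco_X$ be the denominator given by
Theorem~\ref{th:uniform}, and set $J=J(\kappa)\mco_Z$; this ideal is nonzero.
Fix any $e$ for which the conclusion of Lemma~\ref{le:order} holds, and set
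$\mathsf T=\thick(F^e_*G)$.

We prove by noetherian induction that for each closed subset $Y\subseteq Z$,
every complex in $\db X$ supported on $Y$ is in $\mathsf T$. Such a complex is
finitely built from coherent sheaves on the reduced irreducible components of
$Y$. So we may assume that $Y$ is an integral subscheme, with generic point
$y$, and that $\mathsf T$ contains the complexes supported on proper closed
subsets of $Y$. It then follows that
\begin{equation}
\label{eq:inverted}
\parbox{0.8\textwidth}{any morphism in $\db Y$ that is an isomorphism at $y$
becomes an isomorphism in $\db X/\mathsf T$.}
\end{equation}
In particular all nonzero coherent ideals of $\mco_Y$ become isomorphic. In
view of \ref{ch:ideals}, it suffices to show that one of them is in
$\mathsf T$.

Let $\fp\subseteq\mco_Z$ be the ideal of $Y$. Let $W$ be the closed subscheme
of $Z$ defined by $\fp^{[p^e]}$, and $w\colon W\to X$ the inclusion. As $W$ is
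the preimage of $Y$ under $F^e\colon Z\to Z$, the map $F^e\circ w$ factors as a
finite morphism $h\colon W\to Y$ followed by the inclusion of $Y$. Consider the
morphism
\[
\mu=h_*(w^*\kappa)\colon h_*w^*K\longrightarrow h_*\mco_W
\quad\text{in $\db Y$.}
\]
By the projection formula, its pushforward to $X$ is
$F^e_*(\kappa\otimes\mco_W)$. The morphism $\kappa\otimes\mco_W$ is $G$-null by
the choice of $\kappa$, and $F^e_*$ maps $\thick(G)$ into $\mathsf T$. Hence
$\mu$ vanishes in $\db X/\mathsf T$.

On the other hand, the natural map $K\to w_*w^*K$ shows that the image of
$\hh^0(\mu_y)$ contains the image of $J_y$ in
$\mco_{W,y}=\mco_{Z,y}/\fm_y^{[p^e]}$. This is nonzero by the choice of $e$. By
\ref{ch:ideals} there is thus a nonzero coherent ideal $I\subseteq\mco_Y$ and a
morphism $\alpha\colon I\to h_*w^*K$ such that $\mu\alpha$ is nonzero at $y$.
Choose a linear form on the $k(y)$-vector space $(h_*\mco_W)_y$ that does not
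vanish on the image of $(\mu\alpha)_y$. It defines a map from $h_*\mco_W$ to
the constant sheaf $k(y)$ on $Y$; let $I'$ be its image. The composite
\[
I\xrightarrow{\ \alpha\ }h_*w^*K\xrightarrow{\ \mu\ }h_*\mco_W
\longrightarrow I'
\]
is an isomorphism at $y$. In $\db X/\mathsf T$ it is therefore both zero and,
by \eqref{eq:inverted}, an isomorphism. So $I$ is in $\mathsf T$, and the
induction is complete.

For the last assertion, apply this to each irreducible component of $X$. It
follows that $F^e_*G$ is a generator for $e\gg0$, and it is strong by
\ref{ch:conventions}.
\end{proof}

\begin{chunk}
Let $X$ be $F$-finite, $E$ a generator for $\perf X$, and $H$ a complex in
$\db X$ with support $X$. When $X$ is reduced, Example~\ref{ex:perf} and
Theorem~\ref{th:main} show that $F^e_*(E\otimes H)$ is a generator for
$e\gg0$. This is \cite[Corollary~3.9]{BILMP} without the bound on $e$.

The non-reduced case follows too. For $a\gg0$ one has $F^a=i\circ h$, where
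$i\colon X_{\mathrm{red}}\to X$ is the inclusion. Since $i$ is affine, $i^*E$
generates $\perf{X_{\mathrm{red}}}$. The complex $F^a_*(E\otimes H)$ finitely
builds
\[
F^a_*(F^{a*}E\otimes H)\cong i_*(i^*E\otimes h_*H)\,,
\]
which is big by Example~\ref{ex:perf} applied to $X_{\mathrm{red}}$.
\end{chunk}

\section{Explicit generators}
\label{se:explicit}

To use Theorem~\ref{th:main} one needs a way to recognize big complexes. In
this section we show that it is enough to build one complex whose support has
a generic isolated point. Throughout, $X$ is integral with generic point
$\eta$.

\begin{chunk}
\label{ch:fractions}
Fix $G$ in $\db X$ and a nonzero coherent ideal $I\subseteq\mco_X$. Let
$\Lambda(G,I)$ be the category of morphisms $s\colon I\to M$ in $\db X$ whose
cone is in $\thick(G)$. By the calculus of fractions this category is
filtered, and for each $N$ in $\db X$ the colimit of the groups $\Hom(N,M)$ is
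the group of morphisms from $N$ to $I$ in $\db X/\thick(G)$. In particular
\begin{equation}
\label{eq:colimit}
\colim_{\Lambda(G,I)}\Hom^*(N,M)=0\quad\text{for $N$ in $\thick(G)$,}
\end{equation}
where $\Hom^*$ denotes morphisms of all degrees.

If $s$ in $\Lambda(G,I)$ satisfies $s_\eta=0$, then the fibre of $s$ is a
morphism $P\to I$, with $P$ in $\thick(G)$, that is nonzero at $\eta$. So to
prove that $G$ is big it suffices to find such an $s$ for every $I$.
\end{chunk}

\begin{proposition}
\label{pr:point}
Let $X$ be a variety over a field $k$, let $\ell/k$ be a field extension, and
let $\delta$ be a closed point of $X_\ell$ lying over $\eta$. Fix $G$ in
$\db X$. If $G_\ell$ finitely builds a complex whose support has $\delta$ as an
isolated point, then $G$ is big.
\end{proposition}

\begin{proof}
A complex whose support is a disjoint union of two closed sets decomposes
accordingly. So $\thick(G_\ell)$ contains a complex $Q$ with support
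$\{\delta\}$. Fix a nonzero coherent ideal $I\subseteq\mco_X$. Flat base change
gives $\Hom^*(G_\ell,M_\ell)\cong\Hom^*(G,M)\otimes_k\ell$ for $M$ in $\db X$.
Filtered colimits are exact, so \eqref{eq:colimit} implies
\[
\colim_{\Lambda(G,I)}\Hom^*(Q,M_\ell)=0\,.
\]
Let $S$ be the local ring of $X_\ell$ at $\delta$. It is an algebra over the
field $k(\eta)=\mco_{X,\eta}$. Since $Q$ is supported at $\delta$, there are
isomorphisms, natural in $M$,
\[
\Hom^*(Q,M_\ell)\cong\Ext^*_S(Q_\delta,S\otimes_{k(\eta)}M_\eta)
\cong\Ext^*_S(Q_\delta,S)\otimes_{k(\eta)}\hh^*(M_\eta)\,.
\]
One has $\Ext^*_S(Q_\delta,S)\ne0$, as for any nonzero complex with finitely
generated total cohomology over a noetherian local ring. Hence the colimit of
the spaces $\hh^*(M_\eta)$ is zero. The element $1\in I_\eta$ therefore dies
under some $s$ in $\Lambda(G,I)$, and \ref{ch:fractions} applies.
\end{proof}

\begin{theorem}
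\label{th:explicit}
Let $X$ be a variety over a field $k$ and $t_1,\dots,t_n$ a transcendence basis
of $k(\eta)$ over $k$. Let $L_0,\dots,L_n$ be nonzero coherent subsheaves of
the sheaf of rational functions such that
\[
L_j+t_1L_j+\cdots+t_nL_j\subseteq L_{j-1}\quad\text{for $1\le j\le n$.}
\]
Then $G=L_0\oplus\cdots\oplus L_n$ is big. Thus, when $k$ is $F$-finite,
$F^e_*G$ is a strong generator for $\db X$ for $e\gg0$.
\end{theorem}

\begin{proof}
Set $\ell=k(\eta)$, and let $\delta$ be the $\ell$-rational point of $X_\ell$
given by $\eta\colon\spec\ell\to X$. Set $u_i=t_i\otimes1-1\otimes t_i$. By
hypothesis, multiplication by $u_i$ maps $L_j\otimes_k\ell$ into
$L_{j-1}\otimes_k\ell$. Hence the Koszul differential on $u_1,\dots,u_n$
defines a complex
\[
0\to\textstyle\bigwedge^n(\ell^n)\otimes_kL_n\to\cdots\to
\bigwedge^1(\ell^n)\otimes_kL_1\to\ell\otimes_kL_0\to0
\]
on $X_\ell$, and it is finitely built from $G_\ell$.

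Let $U\subseteq X$ be a dense open set on which each $L_j$ equals $\mco_X$.
The $t_i$ are regular on $U$ and define a morphism $U\to\mathbb A^n_k$, whose
generic fibre is $\spec\ell$. On $U_\ell$ the complex above is the usual Koszul
complex on the $u_i$. Its support there is their zero locus, namely
\[
U\times_{\mathbb A^n_k}\spec\ell=\spec(\ell\otimes_{k(t_1,\dots,t_n)}\ell)\,.
\]
This is finite over $\ell$ and contains $\delta$. So
Proposition~\ref{pr:point} shows that $G$ is big. The last assertion follows
from Theorem~\ref{th:main}.
\end{proof}

\begin{chunk}
\label{ch:line-bundle}
Taking $L_j=I^j$ gives Corollary~\ref{ico:explicit}. For another special case,
let $L$ be a line bundle with sections $s_0,\dots,s_n$ such that the ratios
$t_i=s_i/s_0$ form a transcendence basis. Embedding $L^{\otimes-j}$ in
$\mco_X$ by $s_0^j$ shows that
\[
\mco_X\oplus L^{\otimes-1}\oplus\cdots\oplus L^{\otimes-n}
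\]
is big. The sections may have common zeros, and $L$ need not be nef. When $X$
is proper, every big line bundle has a power with such sections.
\end{chunk}

Here is a precise form of Corollary~\ref{ico:point}. When $k$ is uncountable
one can take $k_0$ countable, and then the condition on $x$ excludes only
countably many proper closed subsets of $X$.

\begin{corollary}
\label{co:point}
Let $k_0\subseteq k$ be algebraically closed fields of prime characteristic,
$X_0$ a variety over $k_0$, and $G_0$ a complex in $\db{X_0}$. Let $X$ and $G$
be their base changes to $k$, and let $x$ be a closed point of $X$ lying over
the generic point $\eta_0$ of $X_0$. The following conditions are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item $F^e_*G$ is a strong generator for $\db X$ for all $e\gg0$;
\item $F^e_*G$ finitely builds $k(x)$ for some $e\ge0$.
\end{enumerate}
\end{corollary}

\begin{proof}
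Only (2)$\Rightarrow$(1) needs an argument. As $k_0$ and $k$ are perfect,
$F^e_*G$ is the base change of $F^e_*G_0$. So we may assume that $G$ itself
finitely builds $k(x)$. Then $G_0$ is big, by Proposition~\ref{pr:point}.

Let $f\colon X\to X_0$ be the projection, which is affine and flat, and let
$I\subseteq\mco_X$ be a nonzero coherent ideal. The stalk $(f_*I)_{\eta_0}$ is
nonzero and embeds in $I_\eta$. Lemmas~\ref{le:denominators}(1) and
\ref{le:one-complex}(1) give a morphism $P\to f_*I$, with $P$ in
$\thick(G_0)$, that is nonzero on $\hh^0$ at $\eta_0$. Its adjoint
$f^*P\to I$ is nonzero at $\eta$. So $G$ is big, and Theorem~\ref{th:main}
applies.
\end{proof}

\section{\texorpdfstring{$F$}{F}-thickness in families}
\label{se:thick}

In this section $f\colon X\to Y$ is a dominant morphism of integral schemes,
$\eta$ and $\xi$ are the generic points of $X$ and $Y$, and $X_\xi$ is the
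generic fibre. It is an integral noetherian scheme with generic point $\eta$.
We write $M_\xi$ for the restriction to $X_\xi$ of a complex $M$ on $X$. The
morphism $f$ is called generically finite when $X_\xi=\spec k(\eta)$.

\begin{proposition}
\label{pr:families}
Let $E$ be a generator for $\perf Y$ and fix $H$ in $\db X$. If $H_\xi$ is big
on $X_\xi$, then $f^*E\otimes H$ is big on $X$.
\end{proposition}

\begin{proof}
Set $G=f^*E\otimes H$ and fix a nonzero coherent ideal $I\subseteq\mco_X$. We
claim that
\[
\colim_{\Lambda(G,I)}\Hom^*(H_\xi,M_\xi)=0\,.
\]
Indeed, for $I\to M$ in $\Lambda(G,I)$ set $V(M)=f_*\sHom(H,M)$. By flat base
change, $\Hom^*(H_\xi,M_\xi)$ is the cohomology of the stalk of $V(M)$ at
$\xi$. By Lemma~\ref{le:denominators}(1), a homogeneous class $v$ in it comes
from a morphism $P\to V(M)$ with $P$ in $\perf Y$. This corresponds to a
morphism $f^*P\otimes H\to M$, whose source is in $\thick(G)$. By
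\eqref{eq:colimit} the latter is killed by some transition map $M\to M'$. Then
$P\to V(M')$ is zero, so $v$ dies too. This proves the claim.

It follows that $\colim\Hom^*(Q,M_\xi)=0$ for every $Q$ in $\thick(H_\xi)$.
By hypothesis there is such a $Q$ with a morphism $Q\to I_\xi$ that is nonzero,
hence surjective on cohomology, at $\eta$. This morphism is killed by $s_\xi$
for some $s$ in $\Lambda(G,I)$. So $s_\eta=0$, and \ref{ch:fractions} applies.
\end{proof}

\begin{theorem}
\label{th:families}
Assume $X$ is $F$-finite. Let $E$ be a generator for $\perf Y$ and fix $H$ in
$\db X$. The following conditions are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item $F^e_*(f^*E\otimes H)$ is a strong generator for $\db X$ for all
$e\gg0$;
\item $F^e_*(f^*E\otimes H)$ generates $\db X$ for some $e\ge0$;
\item $F^e_*(H_\xi)$ generates $\db{X_\xi}$ for some $e\ge0$.
\end{enumerate}
\end{theorem}

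\begin{proof}
The implication (1)$\Rightarrow$(2) is clear. Restriction to $X_\xi$ commutes
with $F_*$, every coherent sheaf on $X_\xi$ extends to one on $X$, and
$(f^*E)_\xi$ is a finite sum of shifts of $\mco_{X_\xi}$. This gives
(2)$\Rightarrow$(3).

Assume (3), say for the exponent $a$. By Proposition~\ref{pr:families} the
complex
\[
f^*E\otimes F^a_*H\cong F^a_*(f^*F^{a*}E\otimes H)
\]
is big. It is finitely built from $F^a_*(f^*E\otimes H)$, because $F^{a*}E$ is
perfect. So the latter complex is big, and (1) follows from
Theorem~\ref{th:main}.
\end{proof}

Take $H=\mco_X$. When $f$ is generically finite, condition (3) holds with
$e=0$; this proves Theorem~\ref{ith:families}(1). When $Y$ is affine one can
take $E=\mco_Y$, and this proves Theorem~\ref{ith:families}(2). Let us record
the main special case.

\begin{corollary}
\label{co:thick}
An integral $F$-finite scheme that is generically finite over an affine scheme
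is $F$-thick. In particular, so is every modification, and every alteration,
of an affine variety over an $F$-finite field.\qed
\end{corollary}

\begin{example}
Let $V$ be any projective variety over an $F$-finite field and $L$ a big line
bundle on it. The total space $X$ of $L^{\otimes-1}$ has ring of functions
$\bigoplus_{i\ge0}\hh^0(V,L^{\otimes i})$, which has transcendence degree
$\dim X$. So $X$ is $F$-thick. In particular, every projective variety over
such a field is a closed subvariety, and a retract, of an $F$-thick variety.
Compare this with the fact that smooth projective curves of positive genus and
abelian varieties are not $F$-thick~\cite[Section~4]{BILMP}.
\end{example}

\section{Smooth varieties}
\label{se:smooth}

In this section $X$ is a smooth variety of dimension $n$ over a perfect field
$k$ of arbitrary characteristic. We prove Theorem~\ref{ith:smooth} and draw two
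consequences.

\begin{chunk}
\label{ch:perp}
Here $\db X=\perf X$. For $G$ in this category, let $G^\perp$ be the class of
complexes $M$ in $\dcat X$ with $\Hom^*(G,M)=0$. Then $G$ generates $\db X$ if
and only if $G^\perp=0$; see \cite{Neeman92} or \cite[Theorem~2.1.2]{BV}. We
say that a coherent ideal $J$ \emph{annihilates $G^\perp$} if it annihilates
the cohomology sheaves of every complex in $G^\perp$.
\end{chunk}

\begin{lemma}
\label{le:annihilator}
If $G$ is big, then some nonzero coherent ideal annihilates $G^\perp$.
\end{lemma}

\begin{proof}
Let $\kappa$ be given by Theorem~\ref{th:uniform}, with $Z=X$. Fix $M$ in
$G^\perp$, a point $x$, and a class $v$ in $\hh^j(M_x)$. By
Lemma~\ref{le:denominators}(1), $v$ comes from a morphism
$\varphi\colon P\to M$ with $P$ perfect. Since $\kappa\otimes P$ is $G$-null,
$\varphi\circ(\kappa\otimes P)=0$. Evaluating this on the image of
$\hh^0(K_x)\otimes\hh^j(P_x)$ gives $J(\kappa)_x\cdot v=0$.
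\end{proof}

For pullbacks there is an explicit annihilator. The \emph{Jacobian ideal} of a
morphism of varieties $f\colon X\to Y$ is $J_f=\Fitt_0(\Omega_{X/Y})$. It is
nonzero exactly when $f$ is generically unramified.

\begin{proposition}
\label{pr:jacobian}
If $E$ generates $\perf Y$, then $J_f$ annihilates $(f^*E)^\perp$.
\end{proposition}

\begin{proof}
By adjunction, $(f^*E)^\perp$ consists of the complexes $M$ with $f_*M=0$. This
condition is local on $Y$. So we may assume that $Y$ is affine and
$\mathrm R\Gamma(X,M)=0$. Set $\omega=\bigwedge^n\Omega_X$. The sheaf
$J_f\cdot\omega$ is generated by the forms
$\theta=dy_1\wedge\cdots\wedge dy_n$, where $y_1,\dots,y_n$ are pullbacks of
functions on $Y$. It suffices to show that each such $\theta$ induces the zero
morphism $\omega^{-1}\otimes M\to M$.

Let $C$ be the Koszul complex on $X\times_kX$ on the functions
$y_i\otimes1-1\otimes y_i$. These vanish on the diagonal $\Delta$, so there is
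an augmentation $\varepsilon\colon C\to\Delta_*\mco_X$. The dual of
$\Delta_*\mco_X$ is $\shift^{-n}\Delta_*\omega^{-1}$, and the dual of $C$ is
$\shift^{-n}C$. So $\varepsilon$ and its dual give morphisms
\[
\Delta_*\omega^{-1}\longrightarrow C\xrightarrow{\ \varepsilon\ }
\Delta_*\mco_X\,.
\]
The composite is a map of sheaves, and we claim it is $\pm\Delta_*\theta$. This
can be checked near a point of the diagonal. Choose \'etale coordinates
$x_1,\dots,x_n$ on $X$ and write
\[
y_i\otimes1-1\otimes y_i=\sum_ja_{ij}(x_j\otimes1-1\otimes x_j)\,.
\]
The Koszul complex on the $x_j\otimes1-1\otimes x_j$ resolves
$\Delta_*\mco_X$ locally, and the exterior powers of the matrix $(a_{ij})$ lift
$\varepsilon$. The composite above is thus given, up to sign, by
$\det(a_{ij})$. On the diagonal this is $\det(\partial y_i/\partial x_j)$, as
claimed.

Now apply the functor
$(\mathrm{pr}_2)_*(-\otimes\mathrm{pr}_1^*M)$. It shows that
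$\theta\colon\omega^{-1}\otimes M\to M$ factors through
$(\mathrm{pr}_2)_*(C\otimes\mathrm{pr}_1^*M)$. The terms of $C$ are free, so
this complex is finitely built from
$(\mathrm{pr}_2)_*\mathrm{pr}_1^*M\cong\mathrm R\Gamma(X,M)\otimes_k\mco_X=0$.
\end{proof}

\begin{theorem}
\label{th:smooth}
Fix $G$ in $\db X$ and a coherent ideal $J$ that annihilates $G^\perp$.
\begin{enumerate}[\quad\rm(1)]
\item If $J_x\not\subseteq\fm_x^{m+1}$ for each closed point $x$, then
$\bigoplus_{i=0}^mG\otimes\Sym^i\Omega_X$ is a strong generator for $\db X$.
\item If $k$ has characteristic $p>0$ and $J_x\not\subseteq\fm_x^{[p^e]}$ for
each closed point $x$, then $F^e_*G$ is a strong generator for $\db X$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we use a scheme $T$, with the same underlying space as $X$, and
two finite flat morphisms $u,v\colon T\to X$ that are the identity on points.
For (1), $T$ is the $m$th infinitesimal neighbourhood of the diagonal and $u,v$
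are the projections. For (2), $T=X$, the map $u$ is the identity, and $v=F^e$.
For a closed point $x$, the map $u$ identifies the fibre $v^{-1}(x)$ with
$\spec\mco_x/\fm_x^{m+1}$ in the first case, because $k(x)$ is separable over
$k$, and with $\spec\mco_x/\fm_x^{[p^e]}$ in the second.

It suffices to show that $v_*u^*G$ is a generator. Indeed, in case (2) this
complex is $F^e_*G$. In case (1), filtering $\mco_T$ by the powers of the ideal
of the diagonal shows that it is finitely built from the complexes
$G\otimes\Sym^i\Omega_X$ with $i\le m$. Generators are strong, by
\ref{ch:conventions}.

Let $M$ be in $(v_*u^*G)^\perp$. By adjunction $u_*v^!M$ is in $G^\perp$, where
$v^!$ is the right adjoint of $v_*$. Fix a closed point $x$ and regard
$B=\mco_{T,x}$ as a free $\mco_x$-module by means of $v$. Then
\[
\hh^j\bigl((u_*v^!M)_x\bigr)\cong\Hom_{\mco_x}(B,\hh^j(M_x))\,,
\]
and $g\in\mco_x$ acts on this through multiplication by $u^*g$ on $B$. The
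hypothesis and the description of the fibre give an element $g\in J_x$ such
that $u^*g$ is part of a basis of $B$. For any class $c$ in $\hh^j(M_x)$ there
is thus a linear map $\lambda\colon B\to\hh^j(M_x)$ with $\lambda(u^*g)=c$. As
$J$ annihilates $G^\perp$, one has $c=(g\lambda)(1)=0$. Hence $M=0$, and
\ref{ch:perp} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ith:smooth}]
Let $J$ be a nonzero coherent ideal. The closed points $x$ with
$J_x\subseteq\fm_x^{m+1}$ are those at which the $m$-jets of the local sections
of $J$ vanish. The jets are sections of a vector bundle, so these sets are
closed in the space of closed points. They decrease with $m$ and have empty
intersection, so they are empty for $m\gg0$. The first assertion now follows
from Lemma~\ref{le:annihilator} and Theorem~\ref{th:smooth}(1).

The others follow from Proposition~\ref{pr:jacobian} and
Theorem~\ref{th:smooth}, given that $\fm_x^{[p^e]}\subseteq\fm_x^{m+1}$ when
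$p^e>m$.
\end{proof}

\begin{example}
\label{ex:sharp}
Let $f\colon X\to\mathbb A^n_k$ be the blowup of the origin, where $n\ge2$ and
$k$ has characteristic $p>0$, and let $D$ be the exceptional divisor. Then
$J_f=\mco_X(-(n-1)D)$, so $F^e_*\mco_X$ generates $\db X$ when $p^e\ge n$.

Suppose $p^e<n$ and set $M=\mco_X(D)/\mco_X$. The sheaf
$F^{e*}M=\mco_X(p^eD)/\mco_X$ is filtered by the sheaves
$\mco_{\mathbb P^{n-1}}(-j)$ with $1\le j\le p^e$, and these have no
cohomology. Thus
\[
\Hom^*((F^e_*\mco_X)^\vee,M)\cong\hh^*(X,F^{e*}M)=0\,.
\]
So the dual of $F^e_*\mco_X$ is not a generator, and hence neither is
$F^e_*\mco_X$. The bound in Theorem~\ref{ith:smooth} is therefore sharp. Since
$X$ is smooth, the example also shows that the exponent in
Theorem~\ref{ith:main} cannot be bounded in terms of the codepth.
\end{example}

\subsection*{Canonical generators}
We finish with two applications that have content in characteristic zero.

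\begin{corollary}
If $k$ has characteristic zero and $X$ is a smooth proper variety of general
type, then $\bigoplus_{i=0}^N\Omega_X^{\otimes i}$ is a strong generator for
$\db X$ for $N\gg0$.
\end{corollary}

\begin{proof}
By \ref{ch:line-bundle} the sheaf $\bigoplus_{j=0}^n\omega_X^{\otimes-rj}$ is
big for some $r\ge1$. Apply Theorem~\ref{ith:smooth} and twist by
$\omega_X^{\otimes rn}$. It follows that the sheaves
$\omega_X^{\otimes rj}\otimes\Sym^i\Omega_X$, with $0\le j\le n$ and
$0\le i\le m$, generate $\db X$ for $m\gg0$. In characteristic zero each of
them is a summand of a tensor power of $\Omega_X$.
\end{proof}

The last result is a counterpart, in any characteristic, of the theorem of
\cite{BILMP} that $F^e_*R$ generates the bounded derived category of an
$F$-finite ring $R$. It applies to any resolution of singularities of
$\spec R$.

\begin{corollary}
Let $R$ be a finitely generated domain over $k$, and $f\colon X\to\spec R$ a
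proper, surjective, generically unramified morphism with $X$ smooth. Let $m$ be
the largest order of vanishing of $J_f$ at a closed point. Then
\[
G=\bigoplus_{i=0}^m\mathrm R\Gamma(X,\Sym^i\Omega_X)
\]
is a strong generator for $\mathsf D^{\mathsf b}(\operatorname{mod}R)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{ith:smooth}, applied with $E=R$, the complex $G$ finitely
builds $f_*N$ for every $N$ in $\db X$. Fix a prime ideal $\fp$ of $R$. Choose
a closed point $x$ of the fibre of $f$ over $\fp$, and let $Z$ be its reduced
closure in $X$. Then $(f_*\mco_Z)_\fp\cong k(x)$, and this is a nonzero
finite-dimensional vector space over $k(\fp)$. So $G_\fp$ finitely builds
$k(\fp)$. By the local-to-global principle \cite[Corollary~1.10]{BILMP}, a
complex with this property at every prime generates
$\mathsf D^{\mathsf b}(\operatorname{mod}R)$. It is a strong generator by
\ref{ch:conventions}.
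\end{proof}

\end{document}
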